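# A short proof of the Strichartz, scattering and blowup theorem for the dispersion-managed NLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murphy and Van Hoose proved global Strichartz estimates for $i\partial_tu+\gamma(t)\Delta u=0$ with periodic, possibly sign-changing $\gamma$. They also proved small-data scattering and finite-time blowup for the 3d cubic equation. We give a shorter proof of all three statements. The linear estimates follow from the constant-coefficient ones by one substitution and one identity between indicator functions. The same argument gives the double-endpoint estimate recently proved by Murphy and Zheng. Scattering follows from one Lipschitz estimate, without the fractional chain rule.

## 1. The theorem, earlier proofs, and what is new

Call $\gamma:\mathbb R\to\mathbb R$ *admissible* if it is 1-periodic, $\gamma$ and $1/\gamma$ are bounded, $\gamma$ has finitely many discontinuities in $[0,1]$, and
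$$a:=\int_0^1\gamma(t)\,dt\neq0 .$$
Put
$$\Gamma(t)=\int_0^t\gamma(s)\,ds,\qquad U(t,s)=e^{i(\Gamma(t)-\Gamma(s))\Delta}.$$
A *Strichartz pair* in dimension $d$ is a pair $(q,r)\in[2,\infty]^2$ with $\frac2q+\frac dr=\frac d2$ and $(d,q,r)\ne(2,2,\infty)$. We write $L^qL^r$ for $L^q_tL^r_x$.

A *solution* of
$$i\partial_tu+\gamma(t)\Delta u+|u|^2u=0,\qquad u(t_0)=u_0\in H^1(\mathbb R^3),\tag{NLS}$$
is a continuous $H^1$-valued function satisfying
$$u(t)=U(t,t_0)u_0+i\int_{t_0}^tU(t,s)(|u|^2u)(s)\,ds .$$

**Theorem.**

**(A) Strichartz estimates.** *Let $\gamma$ be admissible, let $d\ge1$, and let $(q,r)$ and $(\tilde q,\tilde r)$ be any Strichartz pairs. Then, on $\mathbb R\times\mathbb R^d$ and uniformly in $t_0\in\mathbb R$,*
$$\|U(t,t_0)\varphi\|_{L^qL^r}\lesssim\|\varphi\|_{2},\tag{1}$$
$$\Big\|\int_{\mathbb R}U(t_0,s)F(s)\,ds\Big\|_{2}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde r'}},\tag{2}$$
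$$\Big\|\int_{t_0}^tU(t,s)F(s)\,ds\Big\|_{L^qL^r}\lesssim\|F\|_{L^{\tilde q'}L^{\tilde r'}}.\tag{3}$$
*Estimate (3) also holds with $t_0=-\infty$. The constants depend only on $\gamma$, $d$ and the exponents.*

**(B) Scattering.** *Let $\gamma$ be admissible. There is $\eta_0=\eta_0(\gamma)>0$ with the following property. If $t_0\in\mathbb R$, $u_0\in H^1(\mathbb R^3)$ and*
$$\big\||\nabla|^{1/2}U(t,t_0)u_0\big\|_{L^5L^{30/11}([t_0,\infty)\times\mathbb R^3)}<\eta_0,\tag{4}$$
*then (NLS) has a unique solution on $[t_0,\infty)$, and there is $u_+\in H^1$ with*
$$\lim_{t\to+\infty}\|u(t)-U(t,t_0)u_+\|_{H^1}=0 .$$
*The analogous statement holds backward in time. In particular, by (1), small $H^1$ data give global solutions that scatter in both directions.*

**(C) Blowup.** *Let $\gamma$ be 1-periodic, equal to $\gamma_+>0$ on $(0,t_+)$ and to $-\gamma_-<0$ on $(t_+,1)$. Let $Q$ be the ground state of $-Q+\Delta Q+Q^3=0$ on $\mathbb R^3$, and set*
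$$Q_+(x)=Q(x/\sqrt{\gamma_+}),\qquad M(u)=\|u\|_2^2,\qquad E_+(u)=\tfrac{\gamma_+}2\|\nabla u\|_2^2-\tfrac14\|u\|_4^4 .$$
*Suppose that $u_0\in H^1(\mathbb R^3)$ is radial or satisfies $xu_0\in L^2$, and that*
$$M(u_0)E_+(u_0)<M(Q_+)E_+(Q_+),\qquad \|u_0\|_2\|\nabla u_0\|_2\ge\|Q_+\|_2\|\nabla Q_+\|_2 .\tag{5}$$
*Then for every sufficiently large $\lambda$, the solution with $u(0)=\lambda u_0(\lambda\,\cdot)$ blows up at a time in $(0,t_+)$.*

### Earlier proofs

Antonelli, Saut and Sparber [1] developed the local theory for piecewise constant $\gamma$. Apart from the case $q=\tilde q=2$ of (3), the theorem above is the main theorem of Murphy and Van Hoose [12, Theorems 2, 4, 5, 6]. We refer throughout to the arXiv version. The difficulty in (A) is that $\Gamma$ need not be monotone, so $U(t,s)$ can be the identity when $t\ne s$.

To prove (1), the authors of [12] partition the *range* of $\Gamma$ into unit intervals and split each preimage into monotone pieces. They bound the number of pieces using a growth lemma, a separation corollary and a count of discontinuities, and then change variables on each piece. Estimate (3) follows from the Christ–Kiselev lemma [5], which excludes $q=\tilde q=2$. Their proof of (B) is a contraction on a set defined by three norm bounds, and it uses the fractional chain rule. Their proof of (C) follows the parameter $\lambda$ through two virial arguments.

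Murphy and Zheng [13] proved the case $q=\tilde q=2$ in November 2026, with a Lorentz-space refinement. They reuse the counting argument of [12] and adapt Hadama's proof [7] of the endpoint Strichartz estimate, which rests on the near–far decomposition of Hadama and Toyoshima [8]. These are the only proofs of the theorem that I know.

### What is new

The contribution is the proof, not the statement.

1. **The counting argument disappears.** We partition the *domain* of $\Gamma$ into finitely many periodic sets on which $\Gamma$ is globally injective. Estimate (1) is then a substitution.
2. **One identity gives (3) for all exponents.** Identity (10) below expresses the Duhamel operator through constant-coefficient Duhamel operators. It replaces both the Christ–Kiselev step of [12] and the near–far analysis of [13].
3. **One nonlinear estimate gives existence, $H^1$ regularity and scattering.** We apply the contraction estimate to a function and its translate. No fractional derivative of the nonlinearity is estimated.
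4. **The scaling in (C) is done once, outside the virial argument.** This is only a streamlining of a classical argument. It is included so that the whole theorem is proved here.

The idea of substituting $y=\Gamma(t)$ is taken from [12], where R. Killip is thanked for suggestions on the Strichartz estimate. Robert [16] uses it, in the form of the occupation-time formula, for rough modulations. Finite differences have long been used for NLS, for example in [4]. Applying a contraction estimate to translates is familiar from scalar conservation laws.

Each section begins by stating the classical facts it uses. None of them involves variable dispersion, and no result of [12] or [13] is used.

## 2. Proof of (A)

**Classical input.** We use the Strichartz estimates for the free equation [11, Theorem 1.2]. For any two Strichartz pairs,
$$\|e^{iy\Delta}\varphi\|_{L^q_yL^r}\lesssim\|\varphi\|_2,\qquad
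\Big\|\int_{\pm(y-z)>0}e^{i(y-z)\Delta}G(z)\,dz\Big\|_{L^q_yL^r}\lesssim\|G\|_{L^{\tilde q'}L^{\tilde r'}}.\tag{6}$$
The two signs are equivalent by time reversal.

Complex conjugation replaces $\gamma$ by $-\gamma$, so we may assume $a>0$. Write $p=\tilde q'$, so that $1\le p\le2\le q$. By density we may assume that $F$ also lies in $L^1L^2$. All the Duhamel integrals below then converge absolutely in $L^2$.

### Step 1. The substitution

Cut $[0,1]$ at finitely many points into open intervals $I_1,\dots,I_N$, on each of which $\gamma$ is continuous and $\int_{I_j}|\gamma|\le a$. Put $S_j=I_j+\mathbb Z$.

*The map $\Gamma$ is injective on each $S_j$.* Indeed, $\gamma$ has constant sign on $I_j$ because $1/\gamma$ is bounded. So $\Gamma$ maps $I_j$ bijectively onto an open interval of length at most $a$. Since $\Gamma(t+n)=\Gamma(t)+na$, the images $\Gamma(I_j+n)=\Gamma(I_j)+na$, $n\in\mathbb Z$, are pairwise disjoint.

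We may therefore substitute $y=\Gamma(t)$ on all of $S_j$. For measurable $g\ge0$ this gives
$$\int_{\mathbb R}g(\Gamma(t))\,|\gamma(t)|\,dt=\sum_{j=1}^N\int_{\Gamma(S_j)}g(y)\,dy\le N\int_{\mathbb R}g(y)\,dy .$$
In particular, preimages of null sets under $\Gamma$ are null, and
$$\|g\circ\Gamma\|_{L^q(\mathbb R)}\le\big(N\|1/\gamma\|_\infty\big)^{1/q}\|g\|_{L^q(\mathbb R)},\qquad 1\le q\le\infty.\tag{7}$$

Take $g(y)=\|e^{iy\Delta}e^{-i\Gamma(t_0)\Delta}\varphi\|_r$ and apply (6). This proves (1), and (2) is its dual.

For $(q,\tilde q)\neq(2,2)$ one could stop here and quote the Christ–Kiselev lemma, as in [12]. The next two steps prove (3) without that lemma and without that restriction.

### Step 2. Ordering time by $\Gamma$

Define
$$W_\pm F(t)=\int_{\pm(\Gamma(t)-\Gamma(s))>0}U(t,s)F(s)\,ds .$$
We claim that
$$\|W_\pm F\|_{L^qL^r}\lesssim\|F\|_{L^pL^{\tilde r'}}.\tag{8}$$
By linearity we may assume that $F$ vanishes outside one $S_j$. Set $G(\Gamma(s))=F(s)/|\gamma(s)|$ for $s\in S_j$, and $G=0$ outside $\Gamma(S_j)$. The substitution $z=\Gamma(s)$ gives
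$$W_\pm F(t)=\int_{\pm(y-z)>0}e^{i(y-z)\Delta}G(z)\,dz\ \bigg|_{y=\Gamma(t)},\qquad
\|G\|_{L^pL^{\tilde r'}}\le\|1/\gamma\|_\infty^{1-1/p}\|F\|_{L^pL^{\tilde r'}} .$$
So (8) follows from (7) and (6).

### Step 3. Restoring the true order of time

Let $DF(t)=\int_{-\infty}^tU(t,s)F(s)\,ds$. For fixed $t$ and almost every $s$,
$$\mathbf 1_{\{s<t\}}=\mathbf 1_{\{\Gamma(s)<\Gamma(t)\}}-\mathbf 1_{\{\Gamma(s)<\Gamma(t),\ s>t\}}+\mathbf 1_{\{\Gamma(s)>\Gamma(t),\ s<t\}}.\tag{9}$$
We show that, locally in $t$, the conditions $s>t$ and $s<t$ on the right can be replaced by conditions that do not involve $t$.

The function $\Gamma(t)-at$ is continuous and periodic, hence bounded. So there is $L>1$ such that $\Gamma(t_2)>\Gamma(t_1)$ whenever $t_2-t_1\ge L-1$.

Let $J$ be one of the intervals $I_j+n$, and let $t\in J$. Label the endpoints of $J$ as $\alpha,\beta$ so that $\Gamma(\alpha)<\Gamma(\beta)$; thus $\beta<\alpha$ if $\Gamma$ decreases on $J$. Recall that $|J|\le1$.

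- We have $\Gamma(s)\ge\Gamma(t)$ when $s$ lies between $t$ and $\beta$, and also when $s\ge\beta+L$. So in the second term on the right of (9), the condition $s>t$ may be replaced by $s\in(\beta,\beta+L)$.
- We have $\Gamma(s)\le\Gamma(t)$ when $s$ lies between $t$ and $\alpha$, and also when $s\le\alpha-L$. So in the third term, the condition $s<t$ may be replaced by $s\in(\alpha-L,\alpha)$.

Multiplying (9) by $U(t,s)F(s)$ and integrating in $s$, we obtain
$$\boxed{\,DF=W_+F-W_+\big(\mathbf 1_{(\beta,\beta+L)}F\big)+W_-\big(\mathbf 1_{(\alpha-L,\alpha)}F\big)\quad\text{on }J.\,}\tag{10}$$

Let $J^*$ be the $L$-neighbourhood of $J$. By (10) and (8),
$$\|DF-W_+F\|_{L^q(J;L^r)}\lesssim\|F\|_{L^p(J^*;L^{\tilde r'})},$$
uniformly in $J$. The intervals $J$ partition $\mathbb R$ up to a null set, and no point lies in more than $N(2L+2)$ of the $J^*$. Since $\ell^p\subset\ell^q$,
$$\|DF-W_+F\|_{L^qL^r}\lesssim\Big(\sum_J\|F\|_{L^p(J^*;L^{\tilde r'})}^p\Big)^{1/p}\lesssim\|F\|_{L^pL^{\tilde r'}} .$$
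Together with (8), this proves (3) for $t_0=-\infty$.

For finite $t_0$, the integral in (3) equals $DF(t)-U(t,t_0)DF(t_0)$. The last term is bounded by (1) and (2). ∎

## 3. Proof of (B)

**Classical input.** Let $\tau_hg(x)=g(x+h)$. We use the Sobolev embedding in its Besov form: for $g\in L^{30/11}(\mathbb R^3)$,
$$\|g\|_5^5\ \lesssim\ \int_{\mathbb R^3}\|\tau_hg-g\|_{30/11}^5\,\frac{dh}{|h|^{11/2}}\ \lesssim\ \big\||\nabla|^{1/2}g\big\|_{30/11}^5 .\tag{11}$$
This is the case $s=\frac12$, $r=\frac{30}{11}$, $r^*=5$ of the standard inclusions $\dot H^{s,r}\subset\dot B^s_{r,r^*}\subset L^{r^*}$. They hold for $0<s<1$ and $2\le r<r^*<\infty$ with $\frac1{r^*}=\frac1r-\frac s3$; see [2, Chapter 6] and [15].

**The nonlinear estimate.** On $[t_0,\infty)\times\mathbb R^3$, put
$$X=L^5L^{30/11},\qquad Y=L^{5/3}L^{30/23},\qquad v(t)=U(t,t_0)u_0,$$
$$f(z)=|z|^2z,\qquad Tu(t)=i\int_{t_0}^tU(t,s)f(u(s))\,ds .$$
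Both $(5,\frac{30}{11})$ and $(\frac52,\frac{30}7)$ are Strichartz pairs, and the exponents of $Y$ are dual to the second. In particular $v\in X$. We have $|f(z)-f(z')|\le\frac32(|z|^2+|z'|^2)|z-z'|$. Hence (3) and Hölder's inequality give
$$\|Tu-Tw\|_X\lesssim\|f(u)-f(w)\|_Y\lesssim\big(\|u\|_{L^5L^5}^2+\|w\|_{L^5L^5}^2\big)\|u-w\|_X .\tag{12}$$

**Existence.** Let
$$B=\big\{u\in X:\ \|\tau_hu-u\|_X\le2\|\tau_hv-v\|_X\ \text{ for all }h\in\mathbb R^3\big\}.$$
This set is closed in $X$, contains $0$, and is invariant under spatial translations. For $u\in B$, integrating (11) in time and using (4) gives
$$\|u\|_{L^5L^5}^5\lesssim\int\|\tau_hu-u\|_X^5\frac{dh}{|h|^{11/2}}\le2^5\int\|\tau_hv-v\|_X^5\frac{dh}{|h|^{11/2}}\lesssim\eta_0^5 .$$
By (12), we can therefore fix $\eta_0$, depending only on $\gamma$, so that
$$\|Tu-Tw\|_X\le\tfrac12\|u-w\|_X\qquad\text{for all }u,w\in B .$$

Put $\Phi u=v+Tu$ for $u\in B$. Taking $w=0$ shows that $\Phi u\in X$. Since $T$ commutes with translations, taking $w=\tau_hu$ shows that
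$$\|\tau_h\Phi u-\Phi u\|_X\le\|\tau_hv-v\|_X+\tfrac12\|\tau_hu-u\|_X\le2\|\tau_hv-v\|_X .$$
Thus $\Phi$ is a contraction of $B$ into itself, and it has a fixed point $u$.

**Regularity and scattering.** By (12) with $w=0$, we have $f(u)\in Y$. By (12) with $w=\tau_hu$, followed by (1),
$$\|\tau_hf(u)-f(u)\|_Y\lesssim\|\tau_hv-v\|_X\lesssim\|\tau_hu_0-u_0\|_2\le|h|\,\|\nabla u_0\|_2 .$$
The difference quotients of $f(u)$ are thus bounded in the reflexive space $Y$, so $\nabla f(u)\in Y$. Now
$$U(t_0,t)u(t)=u_0+i\int_{t_0}^tU(t_0,s)f(u(s))\,ds .$$
So for $t_0\le t_1<t_2$, estimate (2) gives
$$\|U(t_0,t_2)u(t_2)-U(t_0,t_1)u(t_1)\|_{H^1}\lesssim\|\mathbf 1_{(t_1,t_2)}f(u)\|_Y+\|\mathbf 1_{(t_1,t_2)}\nabla f(u)\|_Y .$$
The right side tends to $0$ as $t_2-t_1\to0$, and also as $t_1\to\infty$. Hence $u\in C([t_0,\infty);H^1)$, and $U(t_0,t)u(t)$ converges in $H^1$ to some $u_+$. Since $U(t,t_0)$ is unitary on $H^1$, this is the scattering statement.

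**Uniqueness.** The usual argument gives uniqueness among all solutions, not only those in $B$. Suppose two solutions $u,w$ agree at the left endpoint of a compact interval $I$. By (3) for the pair $(\frac83,4)$, Hölder's inequality and $H^1\subset L^4$,
$$\|u-w\|_{L^{8/3}(I;L^4)}\lesssim|I|^{1/4}\sup_I\big(\|u\|_{H^1}^2+\|w\|_{H^1}^2\big)\,\|u-w\|_{L^{8/3}(I;L^4)} .$$
So $u=w$ on $I$ if $I$ is short. By iteration, $u=w$ on every compact interval of common existence.

Finally, $u(t)\mapsto\overline{u(-t)}$ replaces $\gamma(t)$ by the admissible map $\gamma(-t)$. This gives the backward statement. ∎

## 4. Proof of (C)

**Classical input.** Consider the constant-coefficient equation
$$i\partial_tw+\Delta w+|w|^2w=0\quad\text{on }\mathbb R^3 .\tag{13}$$

(i) *Local theory* [3]. Each $H^1$ datum has a unique maximal solution on an interval $[0,T^*)$. If $T^*<\infty$, then $\|\nabla w(t)\|_2\to\infty$ as $t\uparrow T^*$. The mass $M$ and the energy $E=\frac12\|\nabla w\|_2^2-\frac14\|w\|_4^4$ are conserved. Radial symmetry and the condition $xw\in L^2$ persist.

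(ii) *Virial identity* [3, §6.5]. The function $V(t)=\int\psi|w|^2\,dx$ satisfies
$$V''=4\operatorname{Re}\sum_{j,l}\int\partial_j\partial_l\psi\;\partial_j\bar w\,\partial_lw-\int\Delta\psi\,|w|^4-\int\Delta^2\psi\,|w|^2 .$$
This holds if $\psi$ is real, smooth and constant outside a ball. It also holds for $\psi=|x|^2$ if $xw(0)\in L^2$.

(iii) *Sharp Gagliardo–Nirenberg inequality and Pohozaev identity* [18]. For $g\in H^1$,
$$\|g\|_4^4\le\frac43\,\frac{\|g\|_2\|\nabla g\|_2^3}{\|Q\|_2\|\nabla Q\|_2},\qquad\text{and}\qquad E(Q)=\tfrac16\|\nabla Q\|_2^2 .$$

(iv) *Radial Sobolev inequality* [17]. For radial $g\in H^1$, we have $|x|^2|g(x)|^2\lesssim\|g\|_2\|\nabla g\|_2$.

**Scaling.** Let $w$ be the maximal solution of (13) with $w(0,x)=u_0(\sqrt{\gamma_+}\,x)$. For $0\le t<\min(t_+,T^*/\lambda^2)$, the solution in (C) is
$$u(t,x)=\lambda\,w\big(\lambda^2t,\ \lambda x/\sqrt{\gamma_+}\big).$$
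If $T^*<\infty$, then $u$ blows up at time $T^*/\lambda^2\in(0,t_+)$ whenever $\lambda^2>T^*/t_+$.

It remains to show that $T^*<\infty$. This is the blowup criterion of Holmer and Roudenko [10, Theorem 4.2], which builds on Glassey [6] and Ogawa and Tsutsumi [14]; see also [9]. We give the proof.

**A lower bound on the gradient.** Let $M$ and $E$ be the mass and energy of $w$, and put
$$K(t)=\|\nabla w(t)\|_2^2,\qquad P(t)=\|w(t)\|_4^4,\qquad k=\|Q\|_2^2\|\nabla Q\|_2^2/M .$$
The dilation that takes $u_0$ to $w(0)$ takes $Q_+$ to $Q$. So by (iii), hypothesis (5) says exactly that $E<k/6$ and $K(0)\ge k$.

If $K(t)=k$ at some time, then (iii) gives $P(t)\le\frac43k$. This implies $E\ge\frac k2-\frac k3=\frac k6$, which is false. By continuity, $K>k$ on $[0,T^*)$.

Choose $\varepsilon\in(0,1)$ with $6E\le(1-\varepsilon)k$. Then
$$8K-6P=24E-4K\le-4\varepsilon K .\tag{14}$$

**Concavity.** If $xu_0\in L^2$, take $\psi=|x|^2$. Then (ii) and (14) give $V''=8K-6P\le-\varepsilon k$.

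If $u_0$ is radial, fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $R>0$, take
$$\psi(x)=\int_0^{|x|}2\rho\,\chi(\rho/R)\,d\rho\ \ge0 .$$
Then $\psi=|x|^2$ for $|x|\le R$, and the second radial derivative of $\psi$ is at most $2$. Also $|\Delta\psi|\lesssim1$ and $|\Delta^2\psi|\lesssim R^{-2}$. Since $w$ is radial, (ii), (iv) and (14) give
$$V''\le8K-6P+C\int_{|x|>R}|w|^4+CR^{-2}M\le-4\varepsilon K+C'R^{-2}\big(M^{3/2}K^{1/2}+M\big).$$
Because $K>k$, the last bracket is at most $(M^{3/2}k^{-1/2}+Mk^{-1})K$. So for one sufficiently large $R$ we again have $V''\le-\varepsilon k$ on $[0,T^*)$.

In both cases,
$$0\le V(t)\le V(0)+V'(0)\,t-\tfrac12\varepsilon k\,t^2\qquad(0\le t<T^*),$$
which forces $T^*<\infty$. ∎
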